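\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\push}{\operatorname{push}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\id}{\mathrm{id}}

\title{Torsion of every prime order in the cokernels of the Johnson homomorphisms}
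\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Johnson homomorphisms $\tau_k$ of a surface of genus $g$ with one boundary component. We prove that, for every prime $p$, the cokernel of $\tau_k$ contains an element of order $p$ as soon as $k$ and $g$ are at least $2p^3$. For $p$ odd, such elements already appear in degree $3p-1$. We also find $2$-torsion in every degree other than $1$, $3$ and $5$, and in even degrees we do so for every $g\geq 2$. All these elements are detected by a single obstruction, which comes from point-pushing maps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with one boundary component. We write $\pi$ for its fundamental group, $H$ for its first homology group and $\omega$ for the intersection form, and we fix a symplectic basis $a_1,b_1,\dots,a_g,b_g$ of $H$. The $k$-th term $J_k$ of the Johnson filtration consists of the mapping classes acting trivially on $\pi/\Gamma_{k+1}\pi$. For $f\in J_k$, the assignment $\gamma\mapsto f(\gamma)\gamma^{-1}$ induces a derivation of degree $k$ of the free Lie ring $\calL(H)$, which kills $\sum[a_i,b_i]$. Denoting by $D_k(H)$ the group of all such derivations, we obtain the Johnson homomorphism \cite{Joh,Mor93}
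\[ \tau_k\colon J_k\longrightarrow D_k(H). \]
This paper is about the torsion in its cokernel. Our main result is the following.

\medskip
\noindent\textbf{Theorem A.} \emph{Let $p$ be a prime. The group $D_k(H)/\im(\tau_k)$ contains an element of order $p$ in each of the following cases.
\begin{enumerate}
\item $p=2$, $k$ is even and $g\geq 2$.
\item $k=p(m+2)-1$ and $g\geq 2p+4$, where $m\geq1$, and $m\geq2$ if $p=2$. In this case it contains $(\Z/p)^n$ with $n=(g-2p-3)^{m-1}$.
\item $p$ is odd, $k\geq 2p(p-1)^2$ and $g\geq 2p^3$.
\end{enumerate}
In particular, it contains an element of order $p$ whenever $k,g\geq 2p^3$. For $g\geq8$, it contains an element of order $2$ whenever $k\notin\{1,3,5\}$.}
\medskip

Let us compare this with earlier work. Over $\Q$, Hain showed that the image of $\tau=\bigoplus\tau_k$ is generated in degree $1$ for $g\geq3$ \cite{Hain}. The cokernel has been studied through the traces of Morita, Enomoto--Satoh and Conant \cite{Mor93,ES,Con}, and Naef and Willwacher have described it in the stable range by graph complexes \cite{NW}. Over $\Z$, the map $\tau_1$ is onto \cite{Joh}, and the cokernel of $\tau_2$ is a $2$-group, studied in \cite{Mor89,Yok,Fa23}. Faes proved that the cokernel of $\tau_{2n}$ has $2$-torsion when $g\geq n+2$ \cite{Fa25}, and this theorem is our starting point. Faes and Riba then showed that the cokernel of $\tau_3$ is the torsion-free group $S^3(H)$ when $g\geq6$ \cite{FR}. As far as we know, neither odd torsion nor torsion in odd degree had been found; see also the survey \cite{Kuno}.

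Part (1) extends the theorem of Faes to the optimal range of genera. Indeed, for $g=1$ the group $J_1$ is generated by the boundary twist, whose image generates $D_2(H)$, so that all the cokernels are torsion-free. By \cite{Joh,FR}, the degrees $1$ and $3$ have to be excluded from the last assertion of Theorem A. We do not know what happens in degree $5$.

To state our obstruction, recall that rational symplectic derivations are combinations of trees with leaves labelled by $H$. Since $\tau_1$ is onto, $\im(\tau)$ contains the Lie subring generated by $D_1(H)$. This subring is easy to compute with, but it is smaller than $\im(\tau)$, already in degree $2$. The next theorem replaces a question about $\im(\tau)$ by a question about this subring, $p$ degrees higher.

\medskip
\noindent\textbf{Theorem B.} \emph{Let $p$ be a prime, and let $e\in\im(\tau_k)\otimes\Z_p$ be a combination of trees having exactly $p$ leaves labelled $a_1$ and no leaf labelled $b_1$. Let $y=a_{g+1}$ and $y'=a_{g+2}$, and let $e|_{a_1=[y,y']}$ be obtained by replacing each leaf $a_1$ with $[y,y']$. Then, in a large enough genus, $e|_{a_1=[y,y']}$ is a $\Z_p$-combination of iterated brackets of trees of degree $1$ in which the label $b_{g+1}$ does not occur.}
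\medskip

The idea of constraining $\tau_k(f)$ through the higher-order terms of $f$ is that of \cite{Fa25}, where one further degree is examined. Here we examine the commutator of $f$ with a point-pushing map. The intermediate degrees are removed by a Galois automorphism, in the spirit of the weight arguments of Cirici and Horel \cite{CH}. This automorphism is needed only for $p$ odd.

The paper is organized as follows. Section \ref{sec2} contains the facts we need about trees and point-pushing maps, and Section \ref{sec3} the proof of Theorem B. In Section \ref{sec4} we build a mod $p$ trace which can be used to show that the conclusion of Theorem B fails. Parts (1) and (2) of Theorem A are proved in Section \ref{sec5}. Part (3) is proved in Section \ref{sec6}, by computing the Tate cohomology of an algebra of surface braids. Section \ref{sec7} lists the questions that remain.

\section{About trees and point-pushing maps}\label{sec2}

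We fix a prime $p$. \emph{From now on all modules are tensored with $\Z_p$}, without change of notation. We set $\fm=\im(\tau)$, and we let $\fs\subset\fm$ be the subalgebra generated by $D_1(H)$. To find an element of order $p$ in the cokernel, it is enough to find $e\in D_k(H)$ which lies in $\fm\otimes\Q_p$ but not in $\fm$.

The $a_i$ and $b_i$ are called \emph{letters}, a pair $\{a_i,b_i\}$ is called a \emph{handle}, and we put $\bar a_i=b_i$. Mapping classes extend to larger surfaces, so we may add handles when proving that $e\notin\fm$. Symbols such as $y,y',y_i,c,c_j$ stand for letters of type $a$ in different handles. The tensor algebra $T(H)$ acts on $\calL(H)$ by $h_1\cdots h_n\cdot u=[h_1,[\dots,[h_n,u]]]$. Its antipode is $(h_1\cdots h_n)^\dagger=(-1)^nh_n\cdots h_1$.

\subsection{Trees}
For $u,v\in\calL(H)$, let $\langle u,v\rangle$ be the combination of trees obtained by joining the roots of $u$ and $v$. Trees are taken modulo the AS, IHX and multilinearity relations. Thus $\langle u,v\rangle$ is symmetric, and $\langle w\cdot u,v\rangle=\langle u,w^\dagger\cdot v\rangle$ for $w\in T(H)$. Each leaf $t$ of a tree $T$ gives an expression $T=\langle t,T_t\rangle$, and $T$ defines the derivation
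\[ T(h)=\sum_t\omega(t,h)\,T_t. \]
This identifies the span of the trees with $k+2$ leaves with $D_k(H)$ after inverting $2$ \cite{Lev,CST}. The bracket $[T,T']$ is obtained by applying the derivation $T$ to the labels of $T'$, one at a time. The map $T\mapsto\sum_t t\otimes T_t$ identifies $D_k(H)$ with the kernel of the bracket $H\otimes\calL_{k+1}(H)\to\calL_{k+2}(H)$, which is a direct summand of $H^{\otimes(k+2)}$. Trees with three leaves are called \emph{tripods}, and they span $D_1(H)$.

The following way of cutting a tree is also used in \cite{Fa25}.

\begin{lemma}\label{isotropic}
Let $T$ be a tree labelled by pairwise orthogonal letters. If two handles contain no label of $T$, then $T\in\fs$.
\end{lemma}

\begin{proof}
By the IHX relation we may assume that $T=\langle h_0,[h_1,u]\rangle$ with $u=h_2\cdots h_{n-1}\cdot h_n$. If the handle of $c$ contains no label, then $T=-[\langle\bar c,[h_0,h_1]\rangle,\langle c,u\rangle]$. We repeat this with $\langle c,u\rangle$, using the two handles alternately.
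\end{proof}

\subsection{Punctures}
Let $x_1,\dots,x_n$ be new generators, with $\omega(x_i,-)=0$. A tree $T$ labelled by letters and by the $x_i$ defines a derivation $T^\flat$ of $\calL(H,x_1,\dots,x_n)$:
\[ T^\flat(h)=\sum_t\omega(t,h)T_t,\qquad T^\flat(x_i)=\Big[x_i,\sum_{t\text{ labelled }x_i}T_t\Big]. \]
If we substitute $[c_i,\bar c_i]$ for $x_i$, with new handles, then $T$ becomes a symplectic derivation and $T^\flat$ is its restriction. Hence $[T^\flat,T'^\flat]$ is again computed by applying $T^\flat$ to the labels of $T'$.

Take $n=1$ and $x=x_1$. Let $P$ be the Lie morphism from $\calL(H)$ to the derivations of $\calL(H,x)$ such that $P(h)=\langle h,x\rangle^\flat$, that is
\[ P(h)(h')=\omega(h,h')x,\qquad P(h)(x)=[x,h]. \]
We give \emph{weight} $1$ to the letters and weight $2$ to $x$. For $u\in\calL_n(H)$, induction on $n$ gives the following facts.
\begin{enumerate}
\item[(P1)] $P(u)(x)=[x,u]$ modulo terms of degree at least $2$ in $x$. So $P$ is injective.
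\item[(P2)] $P(u)=T^\flat$ for a combination $T$ of trees whose labels have total weight $n+2$, and $T|_{x=[c,\bar c]}$ is a combination of brackets of tripods $\langle h,[c,\bar c]\rangle$.
\item[(P3)] If $u$ only involves pairwise orthogonal letters, then $P(u)=\langle x,u\rangle^\flat$.
\end{enumerate}

\subsection{Point-pushing}
We attach a punctured disc to $\Sigma$ by boundary connected sum. The fundamental group becomes $\pi^+=\pi*\langle\xi\rangle$, where $\xi$ goes around the puncture. Mapping classes of $\Sigma$ act on $\pi^+$ and fix $\xi$. Pushing the puncture along loops \cite[\S4.2]{FM} gives a homomorphism $\push\colon\pi\to\operatorname{Aut}(\pi^+)$. Its image fixes the boundary loop $\zeta\in\pi^+$, and
\begin{equation}\label{birman}
f\circ\push(\gamma)\circ f^{-1}=\push(f(\gamma))
\end{equation}
for every mapping class $f$ of $\Sigma$. Let $x$ be the homology class of $\xi$. With suitable orientations, $\push(\gamma)$ acts on homology by $h\mapsto h+\omega(\gamma,h)x$. Moreover it induces the identity on the quotient $\pi$, and it sends $\xi$ to $\tilde\gamma^{-1}\xi\tilde\gamma$ for some lift $\tilde\gamma$ of $\gamma$.

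We pass to the pro-$p$ completions $\hat\pi$ and $\hat\pi^+$, and we set $\Pi_n=\push(\Gamma_n\hat\pi)$. The Magnus expansion identifies $\Z_p[[\hat\pi^+]]$ with the ring of non-commutative power series in the letters and $x$. This ring is filtered by length and also by weight. We say that an automorphism $F$ \emph{raises length by $k$} if $F-\id$ shifts the length filtration by at least $k$. It then has a leading derivation $\tau^{\rm len}_k(F)$. We define $\tau_k^{\rm wt}(F)$ in the same way. Both maps are additive and send commutators to brackets.

If $f\in J_k$, then $\tau_k^{\rm len}(f)=\tau_k^{\rm wt}(f)=\tau_k(f)^\flat$. If $\gamma\in\Gamma_n\hat\pi$ has class $u\in\calL_n(H)$, then
\begin{equation}\label{grpush}
\tau^{\rm wt}_n(\push(\gamma))=P(u).
\end{equation}
For $n=1$ this is the description of $\push(\gamma)$ above, and the general case follows by taking commutators. From \eqref{birman} we now get
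\begin{equation}\label{equivariance}
[d^\flat,P(u)]=P(d(u))\qquad\text{for } d\in\fm,\ u\in\calL(H).
\end{equation}

\subsection{A Galois automorphism}
We use the following standard facts, for $g\geq2$ \cite{SGA,Oda,NTU}. The \'etale fundamental group of the moduli stack $M_{g,2}$ over $\Q$ is an extension of $\operatorname{Gal}(\overline\Q/\Q)$ by the profinite completion of the pure mapping class group of the twice-punctured surface. The outer action of that mapping class group on $\hat\pi^+$ extends to the whole \'etale fundamental group. An element with $p$-adic cyclotomic character $\chi$ sends $\xi$ and $\zeta$ to conjugates of $\xi^\chi$ and $\zeta^\chi$, and it acts on $H$ by a symplectic similitude with multiplier $\chi$. Finally, the closure of the point-pushing subgroup is normal, being the kernel of the map to the fundamental group of $M_{g,1}$.

\begin{proposition}\label{galois}
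For any $\lambda\in\Z_p^\times$, there is an automorphism $\phi$ of $\hat\pi^+$ which normalizes $\Pi_n$ for all $n\geq2$, preserves the length and weight filtrations, and acts on both associated graded rings by $h\mapsto\lambda h$, $x\mapsto\lambda^2x$.
\end{proposition}

\begin{proof}
The cyclotomic character is onto, and the geometric fundamental group surjects onto $\Sp_{2g}(\Z_p)$. So some element has character $\lambda^2$ and acts on $H$ by the scalar $\lambda$. We represent it by an automorphism $\phi$ with $\phi(\zeta)=\zeta^{\lambda^2}$. Then $\phi$ normalizes both $\Pi_1\cdot\operatorname{Inn}(\hat\pi^+)$ and the stabilizer of $\zeta$, hence it normalizes their intersection. Since $\zeta$ belongs to a basis of $\hat\pi^+$, its centralizer is $\zeta^{\Z_p}$. The intersection is therefore the product of $\Pi_1$ with a central subgroup, and the $n$-th term of its lower central series is $\Pi_n$ for $n\geq2$.

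On the homology of $\hat\pi^+$ we have $\phi(x)=\lambda^2x$ and $\phi(h)\in\lambda h+\Z_px$. After composing $\phi$ with an element of $\Pi_1$, we may assume that $\phi(h)=\lambda h$. As $\phi(\xi)$ is conjugate to $\xi^{\lambda^2}$, the assertions on the filtrations follow.
\end{proof}

\section{The obstruction}\label{sec3}

In this section we prove Theorem B. We add a handle $\{a_0,b_0\}$ and write
\[ e|_{a_1=a_1+X}=\sum_{j=0}^pe_j(X), \]
where $e_j(X)$ has degree $j$ in $X$. Thus $e_0=e$ and $e_p(X)=e|_{a_1=X}$.

\begin{lemma}\label{step1}
Some $F\in\Pi_{k+2}$ raises length by $k$ and satisfies $\tau_k^{\rm len}(F)=\sum_{j=2}^pe_j(x)^\flat$ on $H$.
\end{lemma}

\begin{proof}
The substitutions $a_1\mapsto a_1+ta_0$, for $t\in\Z$, and $a_1\mapsto a_0$ act on $e$ as elements of $\Sp_{2g+2}(\Z)$ do. Hence $\sum_{j=1}^{p-1}t^je_j(a_0)\in\fm$. The matrix $(t^j)_{1\leq t,j\leq p-1}$ is invertible mod $p$, so $e_1(a_0)\in\fm$.

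Let $f\in J_k$ and $d=\tau_k(f)$, and let $\beta\in\pi$ have homology class $-b_i$. The element $\gamma=\beta f(\beta)^{-1}$ lies in $\Gamma_{k+1}\pi$ and has class $d(b_i)$. By \eqref{birman}, $\push(\gamma)$ is the commutator of $\push(\beta)$ and $f$. On homology, $\push(\beta)$ sends $a_i$ to $a_i+x$ and fixes $x$ and the other letters. It follows that $\push(\gamma)$ raises length by $k$, and that
\[ \tau_k^{\rm len}(\push(\gamma))=(d|_{a_i=a_i+x}-d)^\flat\quad\text{on } H. \]
Both the class of $\gamma$ and this formula are additive in $d$. So an element $\gamma\in\Gamma_{k+1}\hat\pi$ with these properties exists for every $d\in\fm_k$.

We take such a $\gamma$ for $d=e$ and $i=1$, and such a $\gamma'$ for $d=e_1(a_0)$ and $i=0$. Both have class $\sum_te_t$, where $t$ runs over the leaves of $e$ labelled $a_1$. Therefore $\gamma\gamma'^{-1}\in\Gamma_{k+2}\hat\pi$. The leading terms of their pushes are $\sum_{j\geq1}e_j(x)^\flat$ and $e_1(x)^\flat$ on $H$, so $F=\push(\gamma\gamma'^{-1})$ works.
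\end{proof}

\begin{lemma}\label{step2}
Some $F\in\Pi_{k+p}$ raises length by $k$ and satisfies $\tau_k^{\rm len}(F)=e_p(x)^\flat$ on $H$.
\end{lemma}

\begin{proof}
For $p=2$ this is Lemma \ref{step1}. Otherwise, let $\lambda$ be a primitive root mod $p$, and let $\phi$ be given by Proposition \ref{galois}. For $F\in\Pi_n$ with $n\geq2$, we set $F'=\phi F\phi^{-1}F^{-\lambda^n}\in\Pi_n$. Then $\tau_n^{\rm wt}(F')=0$, so $F'\in\Pi_{n+1}$ by \eqref{grpush} and (P1). If $F$ raises length by $k$, so does $F'$. The derivation $e_j(x)^\flat$ raises weight by $k+j$, so passing from $F$ to $F'$ multiplies this component of $\tau_k^{\rm len}$ by $\lambda^{k+j}-\lambda^n$.

We apply this operation to the element of Lemma \ref{step1}, successively for $n=k+2,\dots,k+p-1$. The result lies in $\Pi_{k+p}$. The components with $2\leq j\leq p-1$ have been killed, and the component with $j=p$ has been multiplied by a unit. A suitable $p$-adic power of this element has the required properties.
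\end{proof}

\begin{proof}[Proof of Theorem B]
Let $F$ be as in Lemma \ref{step2}. By \eqref{grpush} and (P2), $\tau^{\rm wt}_{k+p}(F)=T^\flat$, where $T=\sum_jT_j$ and $T_j$ has degree $j$ in $x$. For a letter $h$, the element $T_j^\flat(h)$ is the part of $F(h)-h$ of weight $k+p+1$ and of length $k+p+1-j$. Now $F(h)-h$ has no term of length at most $k$, and its part of length $k+1$ is $e_p(x)^\flat(h)$. Hence $T_j^\flat$ vanishes on $H$ for $j>p$, and $T_p^\flat=e_p(x)^\flat$ on $H$.

For any tree $T'$, the sum $\sum_i\big(\langle a_i,T'^\flat(b_i)\rangle-\langle b_i,T'^\flat(a_i)\rangle\big)$ is $T'$ multiplied by its number of leaves labelled by letters. Moreover, a tree with at least three leaves, all labelled $x$, vanishes over $\Q_p$. We deduce that
\[ T=e|_{a_1=x}+(\text{terms of degree}<p\text{ in }x). \]

By (P2), $T|_{x=[c,\bar c]}$ is a combination of brackets of tripods $\langle h,[c,\bar c]\rangle$. We may assume that $y$ and $y'$ lie in handles which have not been used. The substitution $c\mapsto c+y$, $\bar c\mapsto\bar c+y'$ preserves $\omega$. So $T|_{x=[c+y,\bar c+y']}$ is a combination of brackets of tripods labelled by letters other than $\bar y$ and $\bar y'$. Each such bracket is homogeneous in $y$ and in $y'$. The part of degree $p$ in $y$ and of degree $p$ in $y'$ is $e|_{a_1=[y,y']}$, and the theorem follows.
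\end{proof}

\section{Tools for computing the obstruction}\label{sec4}

We identify $I=\Z/p$ with $\{1,\dots,p\}$. Let $C\subset\Sym_p$ be the group generated by $\sigma\colon i\mapsto i+1$, and let $N=\sum_j\sigma^j$.

Let $X$ be a Lie element or a combination of trees, which has degree $p$ in $y$ and does not involve $\bar y$. A \emph{lift} of $X$ is an element $\tilde X$ which is linear in each of $p$ new letters $y_1,\dots,y_p$, involves none of $y,\bar y,\bar y_i$, and gives $X$ when all the $y_i$ are set equal to $y$. The group $\Sym_p$ acts on lifts by permuting the $y_i$. In a bracket of tripods we can number the $p$ labels $y$. So Theorem B gives the implication
\begin{equation}\label{obstruction}
e\in\fm\quad\Longrightarrow\quad e|_{a_1=[y,y']}\text{ has a lift in }\fs.
\end{equation}

\subsection{Two combinatorial lemmas}
Let $\Lie(p)$ be the module of Lie polynomials which are linear in each of $X_1,\dots,X_p$. For $\ell\in\Lie(p)$, let $\ell_j$ be the coefficient of the word $X_jX_{j+1}\cdots X_{j-1}$. The reversed word has coefficient $(-1)^{p-1}\ell_j$. We have $\sum_j\ell_j=0$, because $\ell$ is a sum of commutators.

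\begin{lemma}\label{klyachko}
There is $\ell\in\Lie(p)$ such that $N\ell=0$ and $\sum_jj\ell_j\equiv1 \bmod p$.
\end{lemma}

\begin{proof}
The major index of a word $X_{i_1}\cdots X_{i_p}$ is the sum of the positions $s$ with $i_s>i_{s+1}$. Let $K_r$ be the sum of the multilinear words whose major index is $r$ mod $p$. By a theorem of Klyachko \cite{Kly,Reu}, $\sum_rz^rK_r$ is a Lie element when $z$ is a primitive $p$-th root of unity. Since $z,\dots,z^{p-1}$ are linearly independent over $\Q$, the element $\ell=K_0-K_1$ lies in $\Lie(p)$. Applying $\sigma$ to the indices lowers the major index by $1$ mod $p$, so $N\ell=0$. Finally $\ell_1=1$, $\ell_p=-1$, and the other $\ell_j$ vanish.
\end{proof}

Let $Y$ be a set with $p-1$ elements. For a non-empty subset $S\subset I$, let $\nu_S$ be the uniform probability measure on the injections $\iota\colon I\to I\sqcup Y$ which are the identity on $S$ and send $I\setminus S$ into $Y$. Its denominators divide $(p-1)!$. We set
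\[ \nu=\sum_{S\neq\emptyset}(-1)^{|S|-1}\nu_S. \]

\begin{lemma}\label{measure}
The measure $\nu$ has values in $\Z_p$ and total mass $1$. For each $i$, its image under restriction to $I\setminus\{i\}$ is the uniform probability measure on the bijections $I\setminus\{i\}\to Y$.
\end{lemma}

\begin{proof}
If $S$ is non-empty and $i\notin S$, then $\nu_S$ and $\nu_{S\cup\{i\}}$ have the same image. So only $\nu_{\{i\}}$ contributes.
\end{proof}

\subsection{A trace modulo $p$}
Let $\delta$ be a derivation of $\calL(H,x)$. For each generator $q$, we write $\delta(q)=\sum_{q'}J_{qq'}q'$ in the tensor algebra. We set $\tr\delta=\sum_qJ_{qq}$, and we denote by $\Tr\delta$ its class in the module of cyclic words. This is Satoh's trace \cite{Sat}, read from the right. The chain rule gives
\begin{equation}\label{chain}
\tr[\delta,\delta']=\delta(\tr\delta')-\delta'(\tr\delta)+\tr(J'J)-\tr(JJ').
\end{equation}
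In particular $\Tr$ is a $1$-cocycle, as in \cite{MS}. We have $\Tr P(h)=-h$, hence $\Tr P([h,h'])=-2\omega(h,h')x$. Brackets vanish as cyclic words, so induction gives
\begin{equation}\label{divfree}
\Tr P(u)=0\qquad\text{when } \deg u\geq3.
\end{equation}

Fix a word $w$ in the letters which contains $y$ exactly once. We define a linear form $R$, with values in $\F_p$, on the words $\mu$ that contain each $y_i$ exactly once. Call $\mu$ \emph{relevant} if setting all the $y_i$ equal to $y$ turns it into a cyclic permutation of $(xw)^p$. In that case $R(\mu)$ is the position of $y_p$ among $y_1,\dots,y_p$, counted from the left of $\mu$. Otherwise $R(\mu)=0$.

\begin{proposition}\label{kappa}
Let $u\in\calL_n(H)$, with $n\geq5$, have degree $p$ in $y$ and not involve $\bar y$. Then
\[ \kappa_w(u)=R\big(\tr P(\tilde u)\big)\in\F_p \]
does not depend on the lift $\tilde u$. If $d$ has a lift in $\fs$ and $h\neq y,\bar y$ is a letter, then $\kappa_w(d(h))=0$.
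\end{proposition}

\begin{proof}
Let $W$ be the tensor algebra on the letters other than $y$ and $\bar y$. By Lazard elimination \cite{Reu}, the map $\tilde u\mapsto u$ is the natural map $\Lie(p)\otimes W^{\otimes p}\to\calL_p(W)$. For $p$ odd, the target is the module of $\Sym_p$-coinvariants of the source. For $p=2$, it is $\Lambda^2W$. So the kernel is spanned by the elements $\rho\tilde u-\tilde u$ with $\rho\in\Sym_p$ and, if $p=2$, by the elements $[V(y_1),V(y_2)]$ with $V(y)$ linear in $y$.

For a relevant word $\mu$, the value $R(\rho\mu)-R(\mu)$ is a difference of two positions. Modulo $p$, it only depends on $\mu$ as a cyclic word. Hence $R(\tr P(\rho\tilde u-\tilde u))$ is a linear function of $\Tr P(\tilde u)$, and it vanishes by \eqref{divfree}.

Now let $p=2$. Put $\delta_i=P(V(y_i))$ and $\delta=P(V(y))$, with matrices $J_i$ and $J$. By \eqref{chain}, $\tr[\delta_1,\delta_2]=Q-\sigma Q$ with $Q=\delta_1(\tr\delta_2)+\tr(J_2J_1)$. We have $R(\mu-\sigma\mu)=1$ for every relevant $\mu$. So $R(Q-\sigma Q)$ is the coefficient mod $2$ of the cyclic word $(xw)^2$ in $\delta(\tr\delta)+\tr(J^2)$. Since $\deg V\geq3$, we have $\Tr\delta=0$, and the first term contributes nothing. Modulo $2$ and commutators, $\tr(J^2)=\sum_qJ_{qq}^2$ and squaring is additive. So the second term contributes the coefficient of $xw$ in $\Tr\delta$, which is zero as well. This proves the first assertion.

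Let $\tilde d\in\fs$ be a lift of $d$. Then $\tilde d(h)$ is a lift of $d(h)$, and $P(\tilde d(h))=[\tilde d^\flat,P(h)]$ by \eqref{equivariance}. This derivation sends every generator to an element of degree $1$ in $x$. Its trace therefore contains no relevant word.
\end{proof}

\section{Torsion in the cokernels of the Johnson homomorphisms}\label{sec5}

\subsection{Even degrees}
As in \cite{Fa25} we use halves of symmetric trees, but two labels are enough.

\begin{proof}[Proof of Theorem A (1)]
Let $p=2$ and $k=2n$. Set $E_n=\langle a_1,a_2^{2n}\cdot a_1\rangle$ and
\[ e=\tfrac12\langle a_2^n\cdot a_1,a_2^n\cdot a_1\rangle=\tfrac{(-1)^n}2E_n. \]
The leaves come in symmetric pairs, so $e\in D_k(H)$.

The twist along a separating curve of genus one shows that $\langle[a_1,b_1],[a_1,b_1]\rangle\in\fm$ \cite{Mor89}. We apply the symplectic map $b_1\mapsto b_1+ta_2$, $b_2\mapsto b_2+ta_1$. The coefficient of $t^2$ shows that $E_1\in\fm\otimes\Q_2$. Next we apply $a_1\mapsto a_1+tb_1$ to $E_1$. The coefficient of $t$ shows that $Q=\langle b_1,a_2^2\cdot a_1\rangle\in\fm\otimes\Q_2$. Since $[Q,E_n]=-2E_{n+1}$, we get $e\in\fm\otimes\Q_2$ for every $n\geq1$ and $g\geq2$.

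Suppose that $e\in\fm$. By Theorem B, $e'=e|_{a_1=[y,y']}$ is a $\Z_2$-combination of trees with two leaves $y$ and no leaf $\bar y$. Hence $e'=\langle y,w\cdot y\rangle$ for some $w\in T(H)$ not involving $y$, and $e'(\bar y)=(w+w^\dagger)\cdot y$. A palindrome has an even coefficient in $w+w^\dagger$. But a direct computation gives $e'(\bar y)=\pm y'a_2^{2n}y'\cdot y$, which is a contradiction.
\end{proof}

\subsection{Degrees congruent to $-1$ modulo $p$}

\begin{proof}[Proof of Theorem A (2)]
We reserve the handles of $a_1$ and $a_2$, two handles for Lemma \ref{isotropic}, and $2p-1$ handles $\{c_j,\bar c_j\}$ indexed by $j\in I\sqcup Y$. Let $H'$ be the span of these last $2p-1$ handles. Let $v_0$ be any word of length $m-1$ in the letters of type $a$ of the remaining $g-2p-3$ handles, and let $v=a_1v_0$. With $\ell$ as in Lemma \ref{klyachko}, we define $\Phi\colon(H'\otimes H')^{\otimes p}\to D_k(H)$ by
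\[ \Phi\Big(\bigotimes_{i\in I}h_i\otimes h_i'\Big)=\Big\langle a_2,\ \ell\big([v\cdot h_1,h_2'],[v\cdot h_2,h'_3],\dots,[v\cdot h_p,h_1']\big)\Big\rangle. \]
These trees have $p(m+2)+1=k+2$ leaves. We set
\[ t=\sum_\iota\nu(\iota)\bigotimes_{i\in I}c_{\iota(i)}\otimes\bar c_{\iota(i)},\qquad e_{v_0}=\Phi(t). \]

\emph{The element $e_{v_0}$ lies in $\fm\otimes\Q_p$.} Let $\sigma$ permute the $p$ factors $H'\otimes H'$ cyclically. Since $N\ell=0$, we have $\Phi\circ N=0$, hence $p\,e_{v_0}=\sum_j\Phi(t-\sigma^jt)$. The maps $\iota$ are injective, so a contraction of $t$ or of $\sigma^jt$ by $\omega$ can be non-zero only when it takes place inside one factor $H'\otimes H'$. By Lemma \ref{measure}, such a contraction has the same value on $t$ and on $\sigma^jt$. Thus all the contractions of $t-\sigma^jt$ vanish.

By Weyl's construction \cite[\S17.3]{FH}, the rational tensors with vanishing contractions are generated, under the symplectic group of $H'$, by tensors in the letters $c_j$ alone. Lemma \ref{isotropic} shows that $\Phi$ sends these tensors into $\fs$. The map $\Phi$ is equivariant, and $\fm\otimes\Q_p$ is stable under the symplectic group because the integral points are Zariski dense. This proves the claim.

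\emph{Computation of the trace.} From now on $v$ denotes $[y,y']v_0$, and $v_i=[y_i,y']v_0$. Let $w=yy'w_0$, where $w_0$ is another word of the same kind as $v_0$. Let $\alpha$ and $\alpha^\dagger$ be the coefficients of $w$ in $v$ and in $v^\dagger$. We claim that
\begin{equation}\label{value}
\kappa_w\big((e_{v_0}|_{a_1=[y,y']})(b_2)\big)=\alpha^\dagger-\alpha .
\end{equation}
As $\nu$ has mass $1$, it is enough to prove this formula for the term indexed by one injection $\iota$. We write $c_i$ for $c_{\iota(i)}$. The corresponding Lie element has the lift $\ell(V_1,\dots,V_p)$, where $V_i=[v_i\cdot c_i,\bar c_{i+1}]$. By (P3), $\delta_i=P(V_i)$ is equal to $\langle x,V_i\rangle^\flat$. Hence
\[ \delta_i(c_{i+1})=-xv_i\cdot c_i,\qquad\delta_i(\bar c_i)=-v_i^\dagger x\cdot\bar c_{i+1}, \]
and $\delta_i$ kills the other letters of $H'$. It sends each of the remaining generators to an element of degree $2$ in the letters of $H'$.

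Relevant words contain no letter of $H'$. To compute $R(\tr\ell(\delta_1,\dots,\delta_p))$, we may therefore work modulo the words containing two letters of $H'$. Then, among the $p!$ composites of the $\delta_i$, the only one that is non-zero on $c_j$ is $\delta_j\delta_{j+1}\cdots\delta_{j-1}$. The only one that is non-zero on $\bar c_j$ is the reversed composite. So the part of the trace that involves no letter of $H'$ is
\[ \sum_{j=1}^p\ell_j\Big((-1)^p\,xv_{j-1}\,xv_{j-2}\cdots xv_j\ -\ v_j^\dagger x\,v_{j+1}^\dagger x\cdots v_{j-1}^\dagger x\Big). \]
The position of $y_p$ is $j$ in the first product and $p+1-j$ in the second one. Applying $R$, we obtain
\[ \sum_j\ell_j\big((-1)^pj\,\alpha^p-(1-j)(\alpha^\dagger)^p\big)=\alpha^\dagger-\alpha\quad\text{in }\F_p, \]
because $\sum\ell_j=0$ and $\sum j\ell_j\equiv1$. This proves \eqref{value}.

\emph{Conclusion.} If $m=1$, then $\alpha^\dagger-\alpha=-2$, which is non-zero for $p$ odd. If $m\geq2$, no word of $v^\dagger$ begins with $y$. Then $\alpha^\dagger-\alpha$ is $-1$ if $w_0=v_0$, and $0$ otherwise. By \eqref{obstruction} and Proposition \ref{kappa}, a $\Z_p$-combination of the $e_{v_0}$ can belong to $\fm$ only if all its coefficients are divisible by $p$. So the $e_{v_0}$ generate a finite subgroup of the cokernel, of rank $(g-2p-3)^{m-1}$.
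\end{proof}

\section{Torsion in all large degrees}\label{sec6}

In this section $p$ is odd. We denote by $G\subset\Sym_p$ the normalizer of $C$, so that $G/C\simeq\F_p^\times$. We write $\hH(M)$ for the total Tate cohomology of a $C$-module $M$. In particular $\hH^0(M)=M^C/NM$, and $\hH(\Z_p)$ is the graded field $\Bbbk=\F_p[z^{\pm1}]$, with $z$ of degree $2$.

\subsection{The algebra of surface braids}
We let $G$ act on $H$ by permuting some handles, and on $x_1,\dots,x_p$ by permuting the indices. Let $\ft$ be the Lie algebra of derivations of $\calL(H,x_1,\dots,x_p)$ generated by the elements
\[ h^{(i)}=\langle h,x_i\rangle^\flat\quad\text{and}\quad t_{ij}=\langle x_i,x_j\rangle^\flat\qquad(h\in H,\ i\neq j), \]
and let $U$ be its enveloping algebra. For distinct indices $i,j,l,n$, the bracket formula for trees gives
\begin{equation}\label{braid}
\begin{gathered}
{[h^{(i)},h'^{(j)}]}=\omega(h,h')t_{ij},\qquad[t_{ij},h^{(l)}]=[t_{ij},h^{(i)}+h^{(j)}]=0,\\
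[t_{ij},t_{ln}]=[t_{ij},t_{il}+t_{jl}]=0.
\end{gathered}
\end{equation}
These are the relations of the graded Lie algebra of the pure braid group of $\Sigma$ \cite{Bez,NTU}. The Koszul property used below goes back to Bezrukavnikov \cite{Bez}; we include the argument because we need it over $\Z_p$.

For a family $(h_i)_{i\in I}$ of pairwise orthogonal letters with $\sigma h_i=h_{i+1}$, we set
\[ \mathbf h=h_1^{(1)}\cdots h_p^{(p)}\in U^C. \]
The factors commute. A letter fixed by $C$ is regarded as a constant family.

\begin{proposition}\label{free}
There is a combination $\theta\{X_i\}$ of trees with leaves $X_1,\dots,X_p$, independent of $H$, with the following properties.
\begin{enumerate}
\item It is invariant under $C$, and $G$ acts on it through a character $\chi$ of $G/C$.
\item The derivation $\theta=\theta\{x_i\}^\flat$ belongs to $\ft$.
\item If $h$ and $h'$ are distinct letters fixed by $C$, the classes of $\theta$, $\mathbf h$ and $\mathbf h'$ freely generate a subalgebra of $\hH^0(U)$.
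\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a Koszul resolution.} We say that $h^{(n)}$ and $t_{in}$, for $i<n$, have \emph{level} $n$. As in (P1), evaluation on $x_n$ shows that the generators of level $n$ generate a free Lie algebra. The generators of lower level kill $x_n$, and they normalize this free Lie algebra by \eqref{braid}. So $\ft$ is an iterated semidirect product of free Lie algebras, and the words with non-increasing levels form a basis of $U$.

The relations \eqref{braid} rewrite any word in this basis without increasing its length. Hence the graded algebra $B$ associated with the length filtration of $U$ is the quadratic algebra defined by \eqref{braid} with $\omega=0$, and it has the same basis. It is bigraded by the number of generators $t_{ij}$ and the number of generators $h^{(i)}$.

By Priddy's theorem on algebras with a Poincar\'e--Birkhoff--Witt basis \cite{Pri}, $B$ is Koszul over $\F_p$ and over $\Q_p$. Over both fields, the words with strictly increasing levels form a basis of the quadratic dual $A$. So $A$ is free over $\Z_p$, and we have an exact $C$-equivariant complex
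\begin{equation}\label{koszul}
0\to B\otimes K_p\to B\otimes K_{p-1}\to\dots\to B\otimes K_1\to B^+\to0.
\end{equation}
Here $B^+$ is the augmentation ideal, and $K_i$ is dual to the part $A^i$ of degree $i$ of $A$.

The algebra $A$ is the exterior algebra on the dual generators $\varphi^{(i)}$ ($\varphi\in H^*$) and $w_{ij}$, modulo the relations
\[ \varphi^{(i)}\varphi'^{(i)}=0,\qquad w_{ij}(\varphi^{(i)}-\varphi^{(j)})=0,\qquad w_{ij}w_{jl}+w_{jl}w_{li}+w_{li}w_{ij}=0. \]
It splits as a direct sum over the partitions of $I$, according to the connected components of the graph formed by the $w_{ij}$ in a monomial. The group $C$ permutes these partitions freely, except for two of them. The partition with one block contributes only in bidegrees $(p-1,0)$ and $(p-1,1)$, because there is no $t_{ij}$ of level $1$. The discrete partition contributes $(\Z_p\oplus H^*)^{\otimes p}$, which is free over $\Z_p[C]$ in degrees $0<i<p$. Thus $K_i$ is free over $\Z_p[C]$ for $0<i<p-1$, and $\hH(K_{p-1}\oplus K_p)$ is concentrated in the bidegrees
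\begin{equation}\label{bidegrees}
(p-1,0),\qquad(p-1,1),\qquad(0,p).
\end{equation}

\emph{Step 2: the algebra $\hH(B)$ is free.} Let $Z$ be the cokernel of $B\otimes K_p\to B\otimes K_{p-1}$. By \eqref{koszul} and Step 1, the left $\hH(B)$-modules $\hH(B^+)$ and $\hH(Z)$ are isomorphic up to a shift.

Every $\Z_p[C]$-lattice is a direct sum of copies of $\Z_p$, of the augmentation ideal and of $\Z_p[C]$ \cite[\S34]{CR}. Checking these three cases gives $\hH(B\otimes K_i)=\hH(B)\otimes_\Bbbk\hH(K_i)$. The differential sends $K_p$ into $K_1\otimes K_{p-1}$, which is free over $\Z_p[C]$. So it induces zero in Tate cohomology, and we get an exact sequence
\[ 0\to\hH(B)\otimes_\Bbbk\hH(K_{p-1})\to\hH(Z)\to\hH(B)\otimes_\Bbbk\hH(K_p)\to0. \]
Hence $\hH(B^+)$ is a free left $\hH(B)$-module, with a basis in the bidegrees \eqref{bidegrees}. It follows that $\hH(B)$ is a free associative $\Bbbk$-algebra. As free generators we may take any bihomogeneous basis of its part in these three bidegrees, which contain no decomposable element.

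\emph{Step 3: passage to $U$.} The algebra $U$ is graded by weight. In a given weight, the length filtration has smaller terms when there are more generators $t_{ij}$. The pieces of bidegrees $(p-1,0)$ and $(p-1,1)$ are the smallest terms in their weights, so they are submodules of $U$. In weight $p$, the pieces other than $(0,p)$ have first degree strictly between $0$ and $p-1$, so they have no Tate cohomology by Step 2.

Thus the free generators of $\hH(B)$ lift to the corresponding terms of the length filtration of $U$, and so do their products. All the connecting homomorphisms of the filtration then vanish. Consequently, a class in one term of the filtration whose symbol in $\hH(B)$ is non-zero remains non-zero in $\hH(U)$.

\emph{Step 4: the three elements.} The symbols of $\mathbf h$ and $\mathbf h'$ are linearly independent in $\hH^0(B)$, since they are distinct invariant basis elements of the quotient $T(H)^{\otimes p}$ of $B$.

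Let $M$ be the module of trees which are linear in each of $x_1,\dots,x_p$. It is the kernel of the bracket map onto $\Lie(p)$, whose source is free over $\Z_p[C]$. So $\hH^0(M)\simeq\hH^{-1}(\Lie(p))$. This group is non-zero by Lemma \ref{klyachko}, because the linear form $\sum j\ell_j \bmod p$ is $C$-invariant. As $G/C$ has order $p-1$, we can choose an eigenvector $\theta\{x_i\}\in M^C$ of $G/C$ which is not in $NM$.

On a tree without the label $x_j$, the operator $\ad(t_{ij})$ replaces a leaf $x_i$ by $[x_i,x_j]$. Hence $M$ embeds in the part of degree $p-1$ of the Lie algebra generated by the $t_{ij}$. The piece of bidegree $(p-1,0)$ of $U$ retracts equivariantly onto $M$: we apply the Dynkin map $q_1\cdots q_{p-1}\mapsto\frac1{p-1}[q_1,[\dots,q_{p-1}]]$ and then keep the multilinear part. So the symbol of $\theta$ is non-zero in $\hH^0(B)$, and (3) follows from Steps 2 and 3.
\end{proof}

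By \eqref{equivariance}, $\fs$ acts on $\ft$. Let $\mathcal U$ be the enveloping algebra of $\ft\rtimes\fs$. The $C$-module $U$ is a direct summand of $\mathcal U$, so $\hH^0(U)$ is a subring of $\hH^0(\mathcal U)$. For $X\in\mathcal U^C$ and a family $(h_i)$ as above, we have
\begin{equation}\label{tatead}
\ad(h_1^{(1)})\cdots\ad(h_p^{(p)})X=[\mathbf h,X]\quad\text{in }\hH^0(\mathcal U).
\end{equation}
Indeed, the left-hand side expands as a sum over the subsets of $I$, and $C$ permutes the non-empty proper subsets freely.

\subsection{Construction of the torsion elements}

\begin{proof}[Proof of Theorem A (3)]
Choose $j\in\{1,\dots,p\}$ with $2j\equiv k \bmod p$, and put $r=j(p-1)$. Then $k=r(2p-2)+mp$ for some $m\geq0$, and $\chi^r=1$. We use the handles of $a_1$ and $a_2$, two handles for Lemma \ref{isotropic}, and handles $\{c_{s,i},\bar c_{s,i}\}$ for $2\leq s\leq r$ and $i\in I\sqcup Y$. This makes $(r-1)(2p-1)+4\leq2p^3$ handles.

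With the convention $\bar c_{r+1,i}=a_2$, we set
\[ d_1\{X_i\}=\theta\big\{[[\cdots[X_i,a_2],\dots,a_2],\bar c_{2,i}]\big\},\qquad d_s=\theta\big\{[c_{s,i},\bar c_{s+1,i}]\big\}\quad(2\leq s\leq r), \]
where $i$ runs over $I$ and $a_2$ appears $m$ times in each argument of $d_1$. We shall take $X_i$ equal to $a_1$, to $y_i$ or to $[y_i,y']$. In each case, $d_1,\dots,d_r$ belong to $\fs$ by Lemma \ref{isotropic}. We set
\[ Z_\id\{X_i\}=[d_r,[\dots,[d_2,d_1\{X_i\}]]]. \]
For injections $\iota=(\iota_2,\dots,\iota_r)$ from $I$ to $I\sqcup Y$, let $Z_\iota\in\fs$ be obtained by replacing the handle of $c_{s,i}$ with the handle of $c_{s,\iota_s(i)}$. Finally, let
\[ Z_\nu=\sum_\iota\nu(\iota_2)\cdots\nu(\iota_r)\,Z_\iota\in\fs. \]

Let $G$ permute the handles of the $y_i$, and for each $s$ the handles of the $c_{s,i}$ with $i\in I$. It fixes all the other handles. For $X_i=y_i$ or $X_i=[y_i,y']$, it acts on each $d_s$ through $\chi$, so it sends $Z_\iota$ to the term indexed by the conjugate of $\iota$. It also permutes the measures $\nu_S$ as it permutes the subsets $S$. The only non-empty subset fixed by $C$ is $I$. Hence
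\begin{equation}\label{congr}
Z_\nu\text{ is $G$-invariant,}\qquad\text{and}\qquad Z_\nu\equiv Z_\id\bmod N\fs.
\end{equation}

The bracket with $d_s$ is a sum over $i_s\in I$ of terms in which $c_{s,i_s}$ is glued to $\bar c_{s,i_s}$. Such a term of $Z_\iota$ depends on $\iota_s$ only through its restriction to $I\setminus\{i_s\}$. By Lemma \ref{measure}, $Z_\nu$ involves no handle $\{c_{s,i},\bar c_{s,i}\}$ with $i\in I$. So $Z_\nu$ is also invariant when $G$ permutes the $y_i$ alone.

This last action of $C$ permutes freely the monomials of $H^{\otimes(k+2)}$ which are linear in each $y_i$. Therefore $Z_\nu\{a_1\}$ is divisible by $p$ in $H^{\otimes(k+2)}$, hence in $D_k(H)$. We set
\[ e=\tfrac1pZ_\nu\{a_1\}\in D_k(H),\qquad\text{so that } pe\in\fm. \]

Suppose that $e\in\fm$. By \eqref{obstruction}, $e|_{a_1=[y,y']}$ has a lift $\tilde d\in\fs$. We move the handles of the $c_{s,i}$ with $i\in I$ to new handles which do not occur in $\tilde d$. This does not change $Z_\nu$. From now on $X_i=[y_i,y']$. Both $p\tilde d$ and $Z_\nu$ are lifts of the same element, and the sum of the $\Sym_p$-translates of a lift does not depend on the lift. So
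\[ \sum_{\rho\in\Sym_p}\rho\,\tilde d=\sum_{\rho\in\Sym_p/C}\rho\,Z_\nu, \]
where $\Sym_p$ permutes the $y_i$. The left-hand side belongs to $N\fs$. The group $C$ fixes the $p-1$ points of $G/C$ and acts freely on the rest of $\Sym_p/C$, so the right-hand side is $(p-1)Z_\nu$ modulo $N\fs$. By \eqref{congr}, we conclude that $Z_\id=0$ in $\hH^0(\mathcal U)$.

We now compute in $\hH^0(\mathcal U)$. The operator $\ad(h^{(i)})$ replaces a leaf $h'$ by $\omega(h,h')x_i$, or a leaf $x_i$ by $[x_i,h]$. Together with \eqref{tatead}, this gives
\[ [\bar{\mathbf y},d_1]=-\ad_{\mathbf y'}\ad_{\mathbf a_2}^m[\bar{\mathbf c}_2,\theta],\qquad[d_s,\bar{\mathbf c}_s]=[\bar{\mathbf c}_{s+1},\theta]\quad(2\leq s\leq r), \]
where $\bar{\mathbf c}_{r+1}=\mathbf a_2$. For $s\geq2$, the element $d_s$ commutes with $\theta$, $\bar{\mathbf y}$, $\mathbf y'$ and $\mathbf a_2$. Therefore
\[ [\bar{\mathbf y},Z_\id]=\pm\ad_{\mathbf y'}\ad^m_{\mathbf a_2}\ad_\theta^r(\mathbf a_2). \]
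The right-hand side is a non-zero element of the free Lie algebra on $\theta$, $\mathbf a_2$ and $\mathbf y'$. By Proposition \ref{free}, it is non-zero in $\hH^0(\mathcal U)$. This contradiction shows that $e\notin\fm$.
\end{proof}

\section{About the remaining cases}\label{sec7}

Theorem A and \cite{Joh,FR} decide, for $g\geq8$ and every $k\neq5$, whether the cokernel of $\tau_k$ has torsion. Degree $5$ corresponds to $p=2$ and $m=1$ in Section \ref{sec5}, where the value $-2$ of \eqref{value} vanishes.

\begin{question}
Is the cokernel of $\tau_5$ torsion-free in large genus?
\end{question}

We do not claim that the bounds in parts (2) and (3) of Theorem A are optimal. Nor do our arguments give an upper bound on the torsion subgroup.

\begin{question}
For $p$ odd and $g$ large, is $3p-1$ the first degree in which $p$-torsion appears? Do the cokernels contain elements of order $p^2$?
\end{question}

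\end{document}
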